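\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title[Sums of reciprocals over aligned boxes: a short proof]{Sums of reciprocals of fractional parts over aligned boxes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Fregoli's upper bound for sums of reciprocals of fractional parts over arbitrary aligned boxes. The original proof estimates all the successive minima of a family of lattices. We show that a single shortest vector is enough, provided that the box is first sliced by fixing the coordinates in which it is short.
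\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

For $x\in\mb{R}$ we put $\|x\|:=\min_{p\in\mb{Z}}|x+p|$. The maximum norm of a vector $\bs{v}$ is $|\bs{v}|_{\infty}$, and the covolume of a full-rank lattice $\Lambda$ is $\det\Lambda$. Empty products equal $1$. The positive integers $M$ and $N$ are fixed throughout, and $d:=M+N$. Constants implied by $\ll$ and $\gg$ depend only on $M$ and $N$, unless a subscript shows a different dependence.

\subsection{Background and Main Results}

Let $\bs{L}\in\mb{R}^{M\times N}$ have rows $L_{1},\dotsc,L_{M}$, and suppose that $L_{i}\bs{q}\notin\mb{Z}$ for every $i$ and every non-zero $\bs{q}\in\mb{Z}^{N}$. For $\bs{Q}=(Q_{1},\dotsc,Q_{N})\in[1,+\infty)^{N}$ we set
$$S_{\bs{L}}(\bs{Q}):=\sum_{\substack{\bs{q}\in\mb{Z}^{N}\setminus\{\bs{0}\}\\ |q_{j}|\leq Q_{j}\ (1\leq j\leq N)}}\ \prod_{i=1}^{M}\|L_{i}\bs{q}\|^{-1}\qquad\text{and}\qquad Q:=(Q_{1}\dotsm Q_{N})^{1/N}.$$
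Such sums occur in uniform distribution and in metric Diophantine approximation; see \cite{BHV,KN}. L\^e and Vaaler \cite[Corollary 1.2]{LV} proved that $S_{\bs{L}}(\bs{Q})\gg Q^{N}(\log Q)^{M}$ for every $\bs{L}$. An upper bound requires a Diophantine hypothesis, such as the following.

\begin{definition}
Let $\phi:[0,+\infty)\to(0,1]$ be non-increasing. The matrix $\bs{L}$ is called \emph{$\phi$-multiplicatively badly approximable} if every non-zero $\bs{q}\in\mb{Z}^{N}$ satisfies
\begin{equation}
\label{eq:bad}
\prod_{j=1}^{N}\max\{1,|q_{j}|\}\prod_{i=1}^{M}\|L_{i}\bs{q}\|\geq\phi\Bigg(\prod_{j=1}^{N}\max\{1,|q_{j}|\}^{1/N}\Bigg).
\end{equation}
\end{definition}

For constant $\phi$, L\^e and Vaaler matched their lower bound by means of a large sieve inequality \cite[Theorem 2.1]{LV}. For general $\phi$ and $Q_{1}=\dotsb=Q_{N}$, Huang and Liu obtained an elementary upper bound from the gap principle \cite[Theorem 6]{HL}. Fregoli sharpened it in \cite[Corollary 1.8]{F1}, building on work of Widmer \cite{W}. He then extended the sharper bound to all aligned boxes \cite[Theorem 1.3]{F2}; see also \cite[Theorem 1.5]{F3}.

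\begin{theorem}[Fregoli]
\label{thm:main}
If $\bs{L}\in\mb{R}^{M\times N}$ is $\phi$-multiplicatively badly approximable, then every $\bs{Q}\in[1,+\infty)^{N}$ with $Q\geq 2$ satisfies
$$S_{\bs{L}}(\bs{Q})\ll Q^{N}\left(\log\frac{Q}{\phi(Q)}\right)^{M}+\frac{Q^{N}}{\phi(Q)}\left(\log\frac{Q}{\phi(Q)}\right)^{M-1}.$$
\end{theorem}

The only earlier proofs known to us are those in \cite{F2,F3}, and both estimate all the successive minima of certain lattices. In \cite{F2} this involves a Mahler--Weyl basis modified to have nested supports, Minkowski's second theorem, and a chain of arithmetic-geometric mean inequalities with recursively defined weights. The purpose of this note is to prove Theorem \ref{thm:main} without these tools. We use only the pigeonhole principle and a comparison of volumes.

\subsection{Description of Methods}

For $\bs{\delta}\in(0,1/2]^{M}$ consider the punctured Bohr set
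$$B(\bs{\delta}):=\left\{\bs{q}\in\mb{Z}^{N}\setminus\{\bs{0}\}:\|L_{i}\bs{q}\|\leq\delta_{i}\text{ for all }i,\ |q_{j}|\leq Q_{j}\text{ for all }j\right\}.$$
Theorem \ref{thm:main} is obtained in Section \ref{sec:thm} by summing the next estimate over dyadic values of $\bs{\delta}$.

\begin{prop}
\label{prop:bohr}
Let $\bs{L}$ be $\phi$-multiplicatively badly approximable, let $\bs{Q}\in[1,+\infty)^{N}$, and let $\bs{\delta}\in(0,1/2]^{M}$. Put $\varepsilon:=\delta_{1}\dotsm\delta_{M}$ and $X:=\varepsilon Q^{N}/\phi(Q)$. Then $B(\bs{\delta})$ is empty if $X<1$, and in all cases
$$\#B(\bs{\delta})\ll\varepsilon Q^{N}+X^{1-1/d}.$$
\end{prop}

To prove this, we multiply all the $\delta_{i}$ and $Q_{j}$ by the least factor $t$ for which some non-zero vector $\bs{q}^{*}$ survives, and we apply (\ref{eq:bad}) to $\bs{q}^{*}$ alone. If $tQ_{j}<1$, then $q^{*}_{j}=0$, and the factor $\max\{1,|q^{*}_{j}|\}$ in (\ref{eq:bad}) is no longer bounded by $tQ_{j}$. Vanishing coordinates are the reason why higher minima are brought into \cite{F2}. Instead, we fix every coordinate $q_{j}$ with $tQ_{j}<1$ and count in the remaining ones. Within each of the resulting slices the rescaled points are $t$-separated, and a standard packing bound suffices.

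This choice of slices is the only step for which we claim novelty. The dyadic decomposition, and the separation of points by taking differences, come from the gap principle as used in \cite[Section 4]{HL}. Counting by means of a first minimum is the method of \cite{W,F1}, and the shape of the bound in Proposition \ref{prop:bohr} is taken from \cite[Proposition 1.4]{F2}. For the study of Bohr sets through the geometry of numbers, see also \cite{CT}.

\section{Proof of Proposition \ref{prop:bohr}}

We need the following packing bound. It is well known, but we include a proof in Section \ref{sec:lem}.

\begin{lem}
\label{lem:pack}
Let $n\geq 2$ and $0<t\leq 1$. Suppose that $A\subset[-1,1]^{n}$ lies in a translate of a full-rank lattice $\Lambda\subset\mb{R}^{n}$, and that $|\bs{a}-\bs{a}'|_{\infty}\geq t$ for all distinct $\bs{a},\bs{a}'\in A$. Then
$$\#A\ll_{n}(\det\Lambda)^{-1}+t^{1-n}.$$
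\end{lem}

We may assume that $B(\bs{\delta})\neq\emptyset$. After permuting the columns of $\bs{L}$ along with the $Q_{j}$, we may also assume that $Q_{1}\geq\dotsb\geq Q_{N}$. For $\bs{q}\in\mb{Z}^{N}$ put
$$F(\bs{q}):=\max\left\{\frac{\|L_{1}\bs{q}\|}{\delta_{1}},\dotsc,\frac{\|L_{M}\bs{q}\|}{\delta_{M}},\frac{|q_{1}|}{Q_{1}},\dotsc,\frac{|q_{N}|}{Q_{N}}\right\},$$
so that $B(\bs{\delta})=\{\bs{q}\neq\bs{0}:F(\bs{q})\leq 1\}$. Let $\bs{q}^{*}$ minimise $F$ on this finite set, and let $t:=F(\bs{q}^{*})\in(0,1]$. Then $F(\bs{q})\geq t$ for every non-zero $\bs{q}\in\mb{Z}^{N}$.

Let $h$ be the largest index with $tQ_{h}\geq 1$. It exists because $\bs{q}^{*}\neq\bs{0}$ and $|q^{*}_{j}|\leq tQ_{j}$ for all $j$. Set
$$n:=M+h,\qquad Y:=t^{-n}Q_{h+1}\dotsm Q_{N}.$$
Since $1\leq Q_{j}<1/t$ for $j>h$, we have $1\leq Y\leq t^{-d}$.

Now apply (\ref{eq:bad}) to $\bs{q}^{*}$. Its right-hand side is at least $\phi(Q)$, since $\max\{1,|q^{*}_{j}|\}\leq Q_{j}$ and $\phi$ is non-increasing. On its left-hand side, $\max\{1,|q^{*}_{j}|\}$ is at most $tQ_{j}$ for $j\leq h$ and equals $1$ for $j>h$, while $\|L_{i}\bs{q}^{*}\|\leq t\delta_{i}$. Hence
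$$\phi(Q)\leq t^{n}\varepsilon Q_{1}\dotsm Q_{h}=\varepsilon Q^{N}/Y,$$
that is, $Y\leq X$. In particular $X\geq 1$, which proves the first assertion. As $t\leq Y^{-1/d}$, we also get
\begin{equation}
\label{eq:saving}
tY\leq Y^{1-1/d}\leq X^{1-1/d}.
\end{equation}

Next, split $B(\bs{\delta})$ into at most $3^{N}Q_{h+1}\dotsm Q_{N}$ slices according to the value of $(q_{h+1},\dotsc,q_{N})$, and fix one slice. For each $\bs{q}$ in it, choose $\bs{p}\in\mb{Z}^{M}$ with $|L_{i}\bs{q}+p_{i}|=\|L_{i}\bs{q}\|$ for all $i$, and put
$$\bs{a}(\bs{q}):=\left(\frac{L_{1}\bs{q}+p_{1}}{\delta_{1}},\dotsc,\frac{L_{M}\bs{q}+p_{M}}{\delta_{M}},\frac{q_{1}}{Q_{1}},\dotsc,\frac{q_{h}}{Q_{h}}\right)\in[-1,1]^{n}.$$
This expression is an affine function of $(\bs{p},q_{1},\dotsc,q_{h})\in\mb{Z}^{n}$ with triangular linear part. The points $\bs{a}(\bs{q})$ therefore lie in a translate of a lattice of covolume $(\varepsilon Q_{1}\dotsm Q_{h})^{-1}$. If $\bs{q}\neq\bs{q}'$ belong to the slice, then $q_{j}=q_{j}'$ for $j>h$, and so
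$$|\bs{a}(\bs{q})-\bs{a}(\bs{q}')|_{\infty}\geq F(\bs{q}-\bs{q}')\geq t.$$
By Lemma \ref{lem:pack}, the slice has $\ll\varepsilon Q_{1}\dotsm Q_{h}+t^{1-n}$ elements. Summing over the slices gives
$$\#B(\bs{\delta})\ll Q_{h+1}\dotsm Q_{N}\left(\varepsilon Q_{1}\dotsm Q_{h}+t^{1-n}\right)=\varepsilon Q^{N}+tY,$$
and (\ref{eq:saving}) finishes the proof.\qed

\section{Proof of Lemma \ref{lem:pack}}
\label{sec:lem}

Suppose first that $A$ lies in an affine hyperplane. Permute the coordinates so that the last entry of a normal vector is largest in modulus. Then $|a_{n}-a_{n}'|\leq\sum_{i<n}|a_{i}-a_{i}'|$ for all $\bs{a},\bs{a}'\in A$. Distinct points of $A$ must therefore differ by more than $t/n$ in one of their first $n-1$ coordinates. Since $[-1,1]^{n-1}$ is covered by $\lceil 2n/t\rceil^{n-1}$ cubes of side $t/n$, we obtain $\#A\ll_{n}t^{1-n}$.

Otherwise,\footnote{A sharp bound for this case goes back to Blichfeldt \cite{B}.} the differences of points of $A$ include $n$ linearly independent vectors of $\Lambda$, each of maximum norm at most $2$. Expanding a point of $\mb{R}^{n}$ in these vectors and rounding the coefficients to nearest integers shows that $\mb{R}^{n}=\Lambda+[-n,n]^{n}$. Thus every point is within Euclidean distance $n^{2}$ of $\Lambda$, and the Voronoi cell of $\Lambda$ at the origin lies in $[-n^{2},n^{2}]^{n}$. The translates of this cell by the points of $A$ have disjoint interiors, have volume $\det\Lambda$ each, and lie in $[-n^{2}-1,n^{2}+1]^{n}$. Hence $\#A\ll_{n}(\det\Lambda)^{-1}$.\qed

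\section{Proof of Theorem \ref{thm:main}}
\label{sec:thm}

Let $K:=\log_{2}(Q^{N}/\phi(Q))$. Each $\bs{q}$ occurring in $S_{\bs{L}}(\bs{Q})$ determines a vector $\bs{k}$ of positive integers through the inequalities
$$2^{-k_{i}-1}<\|L_{i}\bs{q}\|\leq 2^{-k_{i}}\qquad(i=1,\dotsc,M).$$
Fix a vector $\bs{k}$ that arises in this way, and let $s:=k_{1}+\dotsb+k_{M}$. The corresponding vectors $\bs{q}$ contribute at most $2^{M+s}$ each, and they lie in $B(2^{-k_{1}},\dotsc,2^{-k_{M}})$. Proposition \ref{prop:bohr}, with $\varepsilon=2^{-s}$ and $X=2^{K-s}$, shows that $s\leq K$ and that their total contribution is
$$\ll 2^{s}\left(2^{-s}Q^{N}+2^{(K-s)(1-1/d)}\right)=Q^{N}+2^{K}2^{-(K-s)/d}.$$
At most $K^{M-1}$ vectors $\bs{k}$ have a given sum $s\leq K$. Summing a geometric series, we find that
$$S_{\bs{L}}(\bs{Q})\ll K^{M-1}\sum_{1\leq s\leq K}\left(Q^{N}+2^{K}2^{-(K-s)/d}\right)\ll Q^{N}K^{M}+\frac{Q^{N}}{\phi(Q)}K^{M-1}.$$
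Since $\phi(Q)\leq 1$, we have $K\leq N\log_{2}(Q/\phi(Q))$, and the theorem follows.\qed

\begin{remark}
Although we did not need it, the counting estimate \cite[Proposition 1.4]{F2}, which is also \cite[Theorem 1.2]{F3}, follows from Proposition \ref{prop:bohr} too. Let $T,\eta>0$ satisfy $\ell:=\log(T^{M}/\eta)\geq M$. The estimate concerns the integer pairs $(\bs{p},\bs{q})$ with $\bs{q}\neq\bs{0}$ for which the numbers $x_{i}:=|L_{i}\bs{q}+p_{i}|$ are at most $T$ and have product less than $\eta$. It states that their number is
$$\ll(1+T)^{d-1}\ell^{M-1}\left(\eta Q^{N}+\left(\eta Q^{N}/\phi(Q)\right)^{1-1/d}\right).$$
For such a pair, the integers $\lfloor\log(T/x_{i})\rfloor\geq 0$ have sum greater than $\ell-M$. Lower them to integers $k_{i}\geq 0$ with sum $\lfloor\ell\rfloor-M$. Then $\bs{q}\in B(\bs{\delta})$ for $\delta_{i}:=\min\{1/2,Te^{-k_{i}}\}$, and $\delta_{1}\dotsm\delta_{M}\leq e^{M+1}\eta$. There are at most $\ell^{M-1}$ possible vectors $\bs{k}$, and at most $(1+2T)^{M}$ vectors $\bs{p}$ for each $\bs{q}$. As $M\leq d-1$, Proposition \ref{prop:bohr} gives the stated bound.
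\end{remark}

\end{document}
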